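\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[margin=1in]{geometry}
\usepackage{euscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
 \newtheorem{thm}[equation]{Theorem}
 \newtheorem{prop}[equation]{Proposition}
 \newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
 \newtheorem{rem}[equation]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Kt}{K^{\mathrm{top}}}
\newcommand{\Ka}{K^{\mathrm{alg}}}
\newcommand{\Db}{\EuScript{D}^{b}}
\newcommand{\Ds}{\EuScript{D}^{\mathrm{sg}}}
\newcommand{\cA}{\EuScript{A}}
\newcommand{\cC}{\EuScript{C}}
\newcommand{\cY}{\EuScript{Y}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\plusone}{\overset{+1}{\lra}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\setminus}{\smallsetminus}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\coh}{coh}
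\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\fib}{fib}

\title{Topological $K$-theory of graded singularity categories\\
via the affine cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brown and Dyckerhoff expressed the topological $K$-theory of the graded
singularity category of a quasihomogeneous hypersurface through the Milnor
fiber and its monodromy. We give a short proof of their theorem by comparing
two localization sequences on the affine cone. The proof does not use Orlov's
theorem, matrix factorizations, Kn\"orrer periodicity or the Sebastiani--Thom
theorem. It also removes the bound on the degrees from their theorem on
complete intersections.
\end{abstract}

\tableofcontents

\section{Introduction}

A graded ring $A$ has two natural derived categories: the bounded derived
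category $\Db(\gr A)$ of finitely generated graded modules, and its subcategory
$\Perf A$ of perfect complexes. Their quotient is the graded singularity
category $\Ds(A)$. When $A$ is a $\C$-algebra, all three are $\C$-linear dg
categories, and Blanc's functor $\Kt$ \cite{Blanc} assigns to each of them a
topological $K$-theory spectrum. Brown and Dyckerhoff \cite{BD} showed that,
for a quasihomogeneous hypersurface, $\Kt(\Ds(A))$ is the
monodromy-equivariant $K$-theory of affine space relative to the Milnor fiber.

The purpose of this note is to deduce their result directly from the
definition of $\Ds(A)$. Section~\ref{sec:dg} lists the general facts about
$\Kt$ that we need. The argument itself occupies Sections~\ref{sec:graded}
and~\ref{sec:applications}.

\medskip
{\bf Results.} Let $Q=\C[x_1,\dots,x_n]$ be graded by positive weights
$|x_i|=w_i$, and let $\C^*$ act on $\C^n$ by
$z\cdot x=(z^{w_1}x_1,\dots,z^{w_n}x_n)$. For a compact Lie group $G$, we
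write $K_G(X)$ for the representable equivariant complex $K$-theory spectrum
of a $G$-space $X$ \cite[Chapter XIV]{May}, and $K_G(X,Y)$ for the fiber of
$K_G(X)\to K_G(Y)$.

The first statement is \cite[Theorem 1.1]{BD} without the hypothesis
$\sum|f_j|\le\sum w_i$ imposed there.

\begin{thm}\label{thm:ci}
Let $f_1,\dots,f_c\in Q$ be a homogeneous regular sequence, and let $S^1$ act
on $\C^c$ with weights $|f_1|,\dots,|f_c|$. Pullback along $(f_1,\dots,f_c)$
is the second map in a canonical exact triangle
\[
 \Kt(\Ds(Q/(f_1,\dots,f_c)))\lra K_{S^1}(\C^c\setminus\{0\})\lra
 K_{S^1}\Bigl(\bigcup\nolimits_j\{f_j\ne0\}\Bigr)\plusone .
\]
\end{thm}

Now let $f\in Q$ be nonzero and homogeneous of degree $d>0$, with arbitrary
singularities. The group $\mu_d\subseteq\C^*$ of $d$th roots of unity
preserves the affine Milnor fiber $F_f=f^{-1}(1)$, and this action is the
monodromy. The next statement is the main theorem of Brown and Dyckerhoff
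\cite[Theorem 1.2]{BD}.

\begin{thm}\label{thm:main}
Suppose $d=km$ with $k,m$ positive integers, and give the variable $u$ degree
$m$. Restriction of scalars along $u\mapsto0$ is the second map in a canonical
exact triangle
\[
 K_{\mu_m}(\C^n,F_f)\lra\Kt(\Ds(Q/(f)))\lra\Kt(\Ds(Q[u]/(f+u^k)))\plusone .
\]
\end{thm}

For $k=1$ the third term vanishes, which gives \cite[Theorem 1.3]{BD}.

\begin{thm}\label{thm:equiv}
The spectra $K_{\mu_d}(\C^n,F_f)$ and $\Kt(\Ds(Q/(f)))$ are canonically
equivalent.
\end{thm}

The proof in \cite{BD} takes place on the weighted projective stack, that is,
on the quotient of the cone with its vertex removed. There one needs Orlov's
theorem \cite{Orlov} to present $\Ds$ as a quotient of the derived category,
and such a presentation is available only when $d\le\sum w_i$. A calculation
in $K_0$ accounts for the kernels of the quotient functors. The remaining
degrees are reached by adding variables, using graded Kn\"orrer periodicity on
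the algebraic side, and the Sebastiani--Thom theorem together with equivariant
Bott periodicity on the topological side.

All of these steps can be dropped if one keeps the vertex. The category
$\Ds(A)$ is then a quotient by definition, in every degree. The kernel
$\Perf A$ is generated by the infinite exceptional collection
$(A(i))_{i\in\Z}$, so its $K$-theory does not depend on $A$. We may therefore
replace $A$ by a polynomial ring in the kernel, and the kernels are then
accounted for by the localization sequence of $\{0\}\subseteq\C^c$.

Several ingredients come from earlier work. The plan of applying localization
to the divisor $u=0$ in $\{f+u^k=0\}$ and taking cofibers in a $3\times3$
diagram is that of \cite[Section 5]{BD}, where the use of such sequences for
quadrics is traced to Swan \cite{Swan}. Our diagram \eqref{eq:nine} is an
affine version of theirs. The results of Blanc and of Halpern-Leistner and
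Pomerleano \cite{HLP} that we quote are also the starting point of \cite{BD};
none of them concerns singularity categories. Computing invariants of a
singularity category from its defining localization sequence is a standard
method. In the ungraded setting, see \cite{PS}, and see \cite{BRTV,PT} for the
relation with vanishing cycles. The computation of the $K$-theory of graded
projective modules goes back to Quillen \cite[\S6]{Quillen}, and the infinite
exceptional collection on a weighted affine space is an example in the
introduction of \cite{HLP}. What is new here is the observation that these
tools suffice.

\section{Differential graded categories}\label{sec:dg}

\subsection{Preliminaries}

All dg categories are $\C$-linear. Diagrams are taken in the
$\infty$-category of dg categories up to Morita equivalence, or in that of
spectra, and an exact triangle means a cofiber sequence. A dg functor that
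sends every object to zero has an essentially unique null-homotopy. This is
the null-homotopy we use in each sequence of dg categories below.

For an abelian category $\cA$, we write $\Db(\cA)$ for its bounded derived dg
category. A diagram of exact functors, commuting up to given natural
isomorphisms, induces a diagram of derived dg categories.

A \emph{graded algebra} will mean a finitely generated commutative
$\C$-algebra $A=\bigoplus_{i\ge0}A_i$ with $A_0=\C$. The grading defines an
action of $\C^*$ on $\Spec A$, and the category $\gr A$ of finitely generated
graded modules is $\coh[\Spec A/\C^*]$. We use the same symbol for a variety
and for its space of complex points.

\subsection{Topological $K$-theory of dg categories}

We use three known properties of $\Kt$.

\begin{thm}[{\cite[Theorem 1.1(c)]{Blanc}}]\label{thm:blanc}
The functor $\Kt$ is Morita invariant and preserves filtered colimits. For a
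full pretriangulated subcategory $\cC'\subseteq\cC$, the sequence
$\Kt(\cC')\to\Kt(\cC)\to\Kt(\cC/\cC')$ is an exact triangle.
\end{thm}

\begin{thm}[Localization]\label{thm:loc}
Let $I$ be a proper homogeneous ideal of a graded algebra $A$, and put
$U=\Spec A\setminus\Spec(A/I)$. Restriction of scalars and restriction to $U$
induce an exact triangle
\[
 \Kt(\Db(\gr A/I))\lra\Kt(\Db(\gr A))\lra\Kt(\Db(\coh[U/\C^*]))\plusone .
\]
\end{thm}

This is Quillen's localization theorem, transported to $\Kt$ as in
\cite{HLP}. Appendix~\ref{app} recalls the deduction.

\begin{thm}[{\cite[Section 2]{HLP}; see the remark after Theorem C there}]
\label{thm:comparison}
For a smooth quasi-projective scheme $U$ with a linearizable action of $\C^*$,
there is an equivalence
\[
 \Kt(\Db(\coh[U/\C^*]))=\Kt(\Perf[U/\C^*])\xrightarrow{\ \simeq\ }K_{S^1}(U),
\]
natural with respect to pullback along equivariant morphisms.
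\end{thm}

\section{Graded singularities}\label{sec:graded}

For a graded algebra $A$, let $\Perf A\subseteq\Db(\gr A)$ be the full
pretriangulated subcategory generated by the twists $A(i)$, and set
$\Ds(A)=\Db(\gr A)/\Perf A$. If $A$ is a polynomial ring, then
$\Perf A=\Db(\gr A)$ by Hilbert's syzygy theorem, and so $\Ds(A)=0$.

\begin{lem}\label{lem:perf}
Let $P$ be a graded polynomial algebra, possibly $P=\C$, and let $P\to A$ be a
flat homomorphism of graded algebras. The functor $A\otimes_P-$ and the
quotient functor induce an exact triangle
\[
 \Kt(\Db(\gr P))\lra\Kt(\Db(\gr A))\lra\Kt(\Ds(A))\plusone .
\]
\end{lem}

\begin{proof}
The functor $A\otimes_P-$ maps $\Db(\gr P)=\Perf P$ into $\Perf A$. By
Theorem~\ref{thm:blanc}, it is enough to show that
$\Kt(\Perf P)\to\Kt(\Perf A)$ is an equivalence.

The complex $\mathbf{R}\!\Hom(A(i),A(j))$ is $A_{j-i}$, placed in degree
zero. It vanishes for $j<i$ and equals $\C$ for $j=i$. Hence
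$A(-N),\dots,A(N)$ is an exceptional collection for every $N$, and $\Perf A$
is the increasing union of the subcategories these collections generate. A
semiorthogonal decomposition gives a split localization sequence, and $\Kt$
preserves filtered colimits. It follows that the objects $A(i)$ define an
equivalence
\[
 \bigoplus_{i\in\Z}\Kt(\C)\xrightarrow{\ \simeq\ }\Kt(\Perf A).
\]
The same holds for $P$, and $A\otimes_PP(i)=A(i)$.
\end{proof}

Now fix a graded algebra $R$ and a regular sequence $u_1,\dots,u_c\in R$ of
homogeneous elements of positive degree. Put
\[
 S=R/(u_1,\dots,u_c),\qquad U=\Spec R\setminus\Spec S,\qquad
 \Psi=(u_1,\dots,u_c)\colon U\to\C^c\setminus\{0\}.
\]
The map $\Psi$ is equivariant for the action of $\C^*$ on $\C^c$ with weights
$|u_1|,\dots,|u_c|$. Let $\varphi^*\colon\gr S\to\gr R$ be restriction of
scalars along the projection $\varphi\colon R\to S$. Since the Koszul complex
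is a finite free resolution of $S$ over $R$, this functor preserves perfect
complexes. It therefore descends to
$\overline{\varphi^*}\colon\Ds(S)\to\Ds(R)$.

\begin{prop}\label{prop:key}
If $U$ is smooth, there is a canonical exact triangle
\[
 \fib\Bigl(K_{S^1}(\C^c\setminus\{0\})\xrightarrow{\Psi^*}K_{S^1}(U)\Bigr)
 \lra\Kt(\Ds(S))\xrightarrow{\overline{\varphi^*}}\Kt(\Ds(R))\plusone .
\]
\end{prop}

\begin{proof}
Let $P=\C[t_1,\dots,t_c]$ with $|t_j|=|u_j|$, and map $P$ to $R$ by
$t_j\mapsto u_j$. The Koszul complex shows that $\Tor_1^P(R,\C)=0$, so $R$ is
a free $P$-module by the graded Nakayama lemma. Thus all functors in the
diagram
\begin{equation}\label{eq:abelian}
 \vcenter{\xymatrix@C=3em{
  \gr\C\ar[r]\ar[d]_{S\otimes_\C-}&
  \gr P\ar[r]\ar[d]^{R\otimes_P-}&
  \coh[(\C^c\setminus\{0\})/\C^*]\ar[d]^{\Psi^*}\\
  \gr S\ar[r]^{\varphi^*}&\gr R\ar[r]&\coh[U/\C^*]
 }}
\end{equation}
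are exact. Its rows are those of Theorem~\ref{thm:loc} for the ideals
$(t_1,\dots,t_c)$ and $(u_1,\dots,u_c)$. The left square commutes because
$R\otimes_P\C=S$. The right square commutes because pullback is compatible
with restriction to open subsets.

Apply $\Kt(\Db(-))$ to \eqref{eq:abelian}. By Theorem~\ref{thm:loc}, the
result is a morphism of exact triangles. Theorem~\ref{thm:comparison}
identifies its third column, and Lemma~\ref{lem:perf}, applied to $\C\to S$
and to $P\to R$, identifies the cofibers of its first two columns. Taking
vertical cofibers, we get
\begin{equation}\label{eq:nine}
 \vcenter{\xymatrix@C=3em{
  \Kt(\Db(\gr\C))\ar[r]\ar[d]&\Kt(\Db(\gr P))\ar[r]\ar[d]&
  K_{S^1}(\C^c\setminus\{0\})\ar[d]^{\Psi^*}\\
  \Kt(\Db(\gr S))\ar[r]^{\varphi^*}\ar[d]&\Kt(\Db(\gr R))\ar[r]\ar[d]&
  K_{S^1}(U)\ar[d]\\
  \Kt(\Ds(S))\ar[r]^{\overline{\varphi^*}}&\Kt(\Ds(R))\ar[r]&W.
 }}
\end{equation}
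The bottom left map is $\overline{\varphi^*}$ because that functor is, by
definition, the one induced by $\varphi^*$ on the quotients. Cofibers commute
with cofibers, so the bottom row is an exact triangle. Hence $W$ is the
cofiber of both $\Psi^*$ and $\overline{\varphi^*}$, and
$\fib(\Psi^*)\simeq W[-1]\simeq\fib(\overline{\varphi^*})$.
\end{proof}

\section{Topological $K$-theory of graded singularity categories}
\label{sec:applications}

\subsection{Complete intersections}

\begin{proof}[Proof of Theorem~\ref{thm:ci}]
Take $R=Q$ and $u_j=f_j$ in Proposition~\ref{prop:key}. The scheme
$U=\bigcup_j\{f_j\ne0\}$ is open in $\C^n$, hence smooth. As $\Ds(Q)=0$, the
proposition identifies $\Kt(\Ds(S))$ with the fiber of $\Psi^*$.
\end{proof}

\subsection{Hypersurfaces}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:equiv}]
Take $R=Q[u]/(f+u^k)$, $c=1$ and $u_1=u$, so that $S=Q/(f)$. Since $f\ne0$,
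the prime element $u$ of $Q[u]$ does not divide $f+u^k$, and therefore $u$ is
a nonzerodivisor in $R$. The scheme
\[
 U=\{(x,u)\in\C^n\times\C^*:f(x)+u^k=0\}
\]
is smooth, because the partial derivative $ku^{k-1}$ does not vanish on it.
So Proposition~\ref{prop:key} applies, and it remains to identify
$\fib(\Psi^*)$.

The group $\C^*$ acts on the target of $\Psi=u\colon U\to\C^*$ with weight
$m$, hence transitively and with stabilizer $\mu_m$. The fiber of $\Psi$ over
$\epsilon=e^{\pi i/k}$ is $F_f$, since $\epsilon^k=-1$. Consequently the
formulas $[z,x]\mapsto(z\cdot x,z^m\epsilon)$ and $[z]\mapsto z^m\epsilon$
identify $\Psi$ equivariantly with the projection
\[
 \C^*\times_{\mu_m}F_f\lra\C^*\times_{\mu_m}\mathrm{pt}.
\]
For any $\mu_m$-space $Y$, retracting $\C^*$ onto $S^1$ and using the
induction equivalence gives
\[
 K_{S^1}(\C^*\times_{\mu_m}Y)\simeq K_{S^1}(S^1\times_{\mu_m}Y)\simeq
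 K_{\mu_m}(Y),
\]
naturally in $Y$. Thus $\Psi^*$ is the pullback
$K_{\mu_m}(\mathrm{pt})\to K_{\mu_m}(F_f)$. As $\C^n$ is equivariantly
contractible, the fiber of this map is $K_{\mu_m}(\C^n,F_f)$. This proves
Theorem~\ref{thm:main}.

If $k=1$, then $m=d$ and $R\cong Q$. Hence $\Ds(R)=0$, and
Theorem~\ref{thm:equiv} follows.
\end{proof}

\begin{rem}
The triangle just constructed involves no auxiliary variables or other
choices, and its second map is the map $\overline{\varphi^*}$ of \cite{BD}.
Its first map is defined by \eqref{eq:nine}. We do not need, and do not prove,
a comparison with the first map as constructed in \cite{BD}.
\end{rem}

\subsection{An example: Artinian complete intersections}

Let $c=n$ in Theorem~\ref{thm:ci}, and write $d_j=|f_j|$ and
$S=Q/(f_1,\dots,f_n)$. Then $U=\C^n\setminus\{0\}$, and the Hilbert series
\[
 h(t)=\prod_j(1-t^{d_j})\Big/\prod_i(1-t^{w_i})
\]
of $S$ is a monic polynomial with constant term $1$. Its degree
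$\sum d_j-\sum w_i$ is positive unless $S=\C$, so this case lies outside the
range of \cite[Theorem 1.1]{BD}. By the Gysin sequence, the source and target
of $\Psi^*$ have no odd homotopy groups, and on $\pi_0$ the map $\Psi^*$ is
the projection
\[
 \Z[t^{\pm1}]\Big/\Bigl(\prod\nolimits_j(1-t^{d_j})\Bigr)\lra
 \Z[t^{\pm1}]\Big/\Bigl(\prod\nolimits_i(1-t^{w_i})\Bigr).
\]
Therefore $\Kt_1(\Ds(S))=0$, and $\Kt_0(\Ds(S))\cong\Z[t^{\pm1}]/(h)$ is free
of rank $\sum d_j-\sum w_i$. As a check, this is the length of the full
exceptional collection in $\Ds(S)$ given by \cite[Theorem 2.5]{Orlov}.

\appendix
\section{Proof of Theorem~\ref{thm:loc}}\label{app}

The argument is not new; see \cite{HLP}, and \cite[Appendix A]{Khan} for the
statement for algebraic spaces. For a dg category $\cC$, let
$\underline{K}(\cC)$ be the presheaf $\Spec T\mapsto\Ka(T\otimes_\C\cC)$ on
affine $\C$-schemes of finite type, where $\Ka$ is nonconnective algebraic
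$K$-theory. By definition, $\Kt(\cC)$ is obtained from $\underline{K}(\cC)$ by
topological realization followed by inversion of the Bott element. Both
operations are exact, and the realization of a presheaf depends only on its
restriction to smooth affine schemes (\cite[Theorem 1.3]{Blanc}, applied
levelwise). It thus suffices to prove that the three categories in
Theorem~\ref{thm:loc} give an exact triangle under $\Ka(T\otimes_\C-)$
whenever $T$ is smooth.

Each of the three categories has the form $\Db(\coh\cY)$, with $\cY$ the
quotient by $\C^*$ of a quasi-affine scheme of finite type. Put
$\cY_T=\cY\times\Spec T$. Since $T$ is smooth, the K\"unneth formula for
coherent complexes \cite[Theorem 3.3.5 and Corollary 4.2.3]{DG} says that
\[
 T\otimes_\C\Db(\coh\cY)\lra\Db(\coh\cY_T)
\]
is a Morita equivalence. The abelian category $\coh\cY_T$ is noetherian, so
its negative $K$-groups vanish \cite[Theorem 7]{Schlichting}. Hence
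$\Ka(T\otimes_\C\Db(\coh\cY))$ is the Quillen $K$-theory spectrum of
$\coh\cY_T$.

Finally, $\coh[U/\C^*]_T$ is the quotient of the category of finitely
generated graded $(A\otimes_\C T)$-modules by the Serre subcategory of modules
killed by a power of $I$. Each such module has a finite filtration whose
quotients are killed by $I$. Quillen's d\'evissage and localization theorems
\cite[\S5, Theorems 4 and 5]{Quillen} now give the required triangle. \qed

\end{document}
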